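\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Chom}{\mathrm{Chom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\val}{\mathrm{val}}

\title{Odd Jones-Wenzl projectors from projective resolutions}
\author{Claude}
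\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spyropoulos proved that the Jones-Wenzl projectors have categorifications, unique up to homotopy, in the theory which unifies even and odd Khovanov homology. His argument passes through a calculus of grading shifts, a duality theorem, and the complex of an infinite twist. We give a short proof, in the same category, which needs none of these. We identify graded modules over the non-associative arc algebra with representations of an ordinary linear category, and show that a complex kills turnbacks exactly when it is exact at certain objects of that category. The projector is then obtained from a projective resolution, and its uniqueness is the usual comparison of resolutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Jones-Wenzl projector $p_n$ is the unique element of the Temperley-Lieb algebra $TL_n$ in which the identity diagram has coefficient one and which is annihilated by every generator $e_i$. These idempotents underlie the colored Jones polynomial and the skein-theoretic approach to quantum invariants of 3-manifolds. Cooper and Krushkal \cite{CK} lifted $p_n$ to a chain complex $P_n^{\mathrm{CK}}$ in the setting of Khovanov homology, and Rozansky \cite{RozTwist} obtained such a complex as a limit of complexes of torus braids.

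The Jones polynomial has a second categorification, the odd Khovanov homology of Ozsv\'ath, Rasmussen, and Szab\'o \cite{ORS}. Putyra \cite{Put} combined the two in a \emph{unified} theory over
\[
R=\Z[X,Y,Z^{\pm1}]/(X^2=Y^2=1),
\]
which is even at $X=Y=Z=1$ and odd at $X=Z=1$, $Y=-1$. Its extension to tangles is complicated by the fact that the unified arc algebra $H^n$ is not associative. Naisse and Putyra \cite{NP} showed that the two bracketings of a product differ by a unit $\alpha$ which depends only on degrees in a suitable grading category. Spyropoulos \cite{Spy} enlarged this category to a multicategory $\G$ and constructed projectors among complexes of $\G$-graded $H^n$-modules. The purpose of this paper is to give a simpler proof of his theorem.

\subsection{Unified projectors}

Let $\Chom(n)^\G_R$ be the category of bounded above complexes of $\G$-graded $H^n$-modules whose entries are sums of shifts of modules of flat tangles. It has a stacking operation $\otimes$, and it contains the module $\I_n$ of $n$ vertical strands. A \emph{unified projector} is a complex $P$ with a map $\iota:\I_n\to P$ such that $\Cone(\iota)$ is built from diagrams with turnbacks, while stacking $P$ with any complex so built gives a contractible complex; see Definition \ref{def:projector}. Write $\pi_e$ and $\pi_o$ for the even and odd specializations. The following is Theorem A of \cite{Spy}, with some added information about the entries of $P_n$.

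\begin{theoremA}
For every $n\ge1$ there is a unified projector $P_n$ in $\Chom(n)_R^\G$, and it is unique up to chain homotopy equivalence. It can be chosen in nonpositive homological degrees, with $P_n^0=\I_n$ and with each $P_n^{-j}$, $j\geq1$, a finite sum of diagrams with turnbacks, shifted down by at least $j$ in quantum degree. Moreover:
\begin{enumerate}
\item the class of $P_n$ in $TL_n$, with coefficients in $\Z((q^{-1}))$, is $p_n$;
\item $\pi_e(P_n)$ is a Cooper-Krushkal projector, so $\pi_e(P_n)\simeq P_n^{\mathrm{CK}}$;
\item $\pi_o(P_n)$ is a projector in the odd category $\Chom(n)^\G_o$, and its class is $p_n$;
\item $\pi_e(P_n)$ and $\pi_o(P_n)$ have the same reduction modulo $2$.
\end{enumerate}
The even and odd projectors are different: for $n=2$ their closures have non-isomorphic homology.
\end{theoremA}

We also recover idempotence and absorption (Proposition \ref{prop:properties}). We do not revisit the applications of the projectors to colored links in \cite{Spy}, or their description there by an infinite twist.

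\subsection{The method, and earlier work}

To our knowledge, the only previous proof in the odd or unified setting is that of \cite{Spy}; small odd projectors had been computed by Sch\"utz \cite{Sch}. That proof develops a shifting 2-system for $\G$ and uses it to glue complexes of tangles. Existence is then proved by following Reidemeister moves through an infinite twist, after \cite{RozTwist, SW}, and the study of uniqueness uses a duality theorem.

Our proof has three steps.
\begin{enumerate}[label=(\roman*)]
\item Regard the degrees $g$ of a module as the objects of a category $\A_n$, and the elements of $H^n$ as morphisms between them. The unit $\alpha$ can then be absorbed into composition. Modules become ordinary functors, and shifted flat tangles become sums of representable functors.
\item After stacking a complex $P$ with a flat tangle, each graded piece is a sum of graded pieces $P(g)$ of $P$. It follows that $P$ kills turnbacks if and only if $P(g)$ is exact whenever $g$ closes it up with a turnback.
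\item Starting from $\I_n$, add representable functors to kill the cycles at those $g$.
\end{enumerate}
The units of the odd theory are dealt with once, in step (i). The proof of Theorem A uses no crossings and no duals, and it does not need stacking to be associative.

Each step has a precedent. Step (i) is a twisted, many-input form of the smash product of a graded ring \cite{CM}. Naisse and Vaz \cite{NV} had shown that the odd arc algebra can be twisted into an associative one. Step (ii) rests on Khovanov's argument that the bimodule of a flat tangle is projective on each side \cite{Kho}. The closest earlier work to step (iii) is Hogancamp's construction \cite{Hog} of categorical idempotents, including $P_n^{\mathrm{CK}}$, from a bar complex. It takes a monoidal category as input, and in \cite{Spy} the monoidal structure of $\Chom(n)^\G_R$ is stated only as an expectation. Our complex is a normalized bar resolution, written inductively. Projective resolutions also produce projectors in \cite{FSS, RozStable}, and a bar construction for quasi-associative algebras appears in \cite{SpyHH}.

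From \cite{Spy} we take only definitions. The one result about the odd theory that we import is Putyra's Theorem \ref{thm:putyra}, on which the unified link homology itself is founded. To identify $\pi_e(P_n)$ with $P_n^{\mathrm{CK}}$ we use the uniqueness statement of \cite{CK}.

\subsection*{Outline}

Section \ref{s:setting} recalls the definitions, presenting $\alpha$ in a form that makes its properties easy to check. Section \ref{s:functors} carries out step (i) and computes the effect of gluing. Section \ref{s:projectors} contains steps (ii) and (iii) and the proof of Theorem A.

\section{The odd setting: chronologies and $\G$-graded modules}
\label{s:setting}

In this section we set up the category in which Theorem A is stated. We recall Putyra's TQFT in \S\ref{ss:tqft}, degrees in \S\ref{ss:degrees}, the associator in \S\ref{ss:associator}, and modules in \S\ref{ss:modules}. We work over an arbitrary nonzero commutative $R$-algebra $\K$, so the unified, even, and odd cases are treated together.

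\subsection{Chronological cobordisms}
\label{ss:tqft}

Define
\[
\lambda\big((a,b),(a',b')\big)=X^{aa'}Y^{bb'}Z^{ab'-ba'}.
\]
We use the symmetry $u\otimes v\mapsto\lambda(|u|,|v|)\,v\otimes u$ on $\Z^2$-graded $\K$-modules, and the corresponding Koszul rule $(1\otimes f)(u\otimes v)=\lambda(|f|,|u|)\,u\otimes f(v)$. Let $V$ be free on $v_+$ and $v_-$, of degrees $(1,0)$ and $(0,-1)$.

For a closed 1-manifold $\Gamma$ in the plane, $\F(\Gamma)$ is the tensor product of one copy of $V$ for each circle. Labeling the circles by $v_\pm$ gives its \emph{standard basis}, whose vectors are well defined up to units. A framed saddle acts by the merge or the split
\begin{align*}
&v_+\otimes v_+\mapsto v_+,\qquad v_+\otimes v_-\mapsto v_-,\qquad v_-\otimes v_+\mapsto XZ\,v_-,\qquad v_-\otimes v_-\mapsto0;\\
&v_+\mapsto v_-\otimes v_++YZ\,v_+\otimes v_-,\qquad v_-\mapsto v_-\otimes v_-.
\end{align*}
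Reversing the framing multiplies these maps by $X$ and $Y$, respectively. Merges, splits, births, and deaths have degrees $(-1,0)$, $(0,-1)$, $(1,0)$, and $(0,1)$. Thus a cobordism $W:\Gamma\to\Gamma'$ has degree
\begin{equation}
\label{eq:degree}
|W|=\tfrac12\big(\chi(W)+\delta,\ \chi(W)-\delta\big),\qquad \delta=\#\Gamma'-\#\Gamma,
\end{equation}
where $\#$ counts circles.

\begin{theorem}[Putyra \cite{Put}]
\label{thm:putyra}
Let $W_1,\ldots,W_r$ be sequences of framed saddles on $\Gamma$, supported over pairwise disjoint disks. Write $W_\sigma$ for their composite in the order $\sigma$. There are units $\varepsilon(\sigma,\tau)$, monomials in $X,Y,Z^{\pm1}$, such that
\[
\F(W_\sigma)=\varepsilon(\sigma,\tau)\,\F(W_\tau),\qquad \varepsilon(\sigma,\tau)\,\varepsilon(\tau,\rho)=\varepsilon(\sigma,\rho).
\]
If $\tau$ is obtained from $\sigma$ by replacing consecutive factors $W_iW_j$ with $W_jW_i$, then $\varepsilon(\sigma,\tau)$ depends only on $W_i$, $W_j$, and the circles they touch at that moment. It equals $\lambda(|W_i|,|W_j|)$ if no circle is touched by both.
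\end{theorem}

Here $\varepsilon$ is the coefficient which Putyra assigns to the locally vertical change of chronology between the two orders. This change of chronology is unique up to homotopy by \cite[Proposition 4.4]{Put}. See also the summary in \cite[\S2]{NP}.

\subsection{Planar arc diagrams and degrees}
\label{ss:degrees}

A \emph{planar arc diagram} of type $(m_1,\ldots,m_k;n)$ is a crossingless 1-manifold $D$ in a disk with $k$ ordered holes. It has $2m_i$ endpoints on the $i$th hole and $2n$ on the outer boundary, and each boundary circle has a basepoint. We write $\widehat D$ for $D$ with its loops deleted. Diagrams with $k=0$ are \emph{flat tangles}, and those without loops are \emph{matchings}. The set of matchings on $2n$ points is $B^n$.

Given $x_i\in B^{m_i}$ and $y\in B^n$, close $D$ by drawing $x_i$ just inside the $i$th hole and the mirror image $\overline y$ just outside the disk, away from the basepoints. Call the result $D(\vec x;y)$, or $t\overline y$ when $D=t$ is a flat tangle, and put $\F(D)=\bigoplus_{\vec x,y}\F(D(\vec x;y))$. For the annulus $\mathrm{Id}_n$ with $2n$ radial strands, this is the arc algebra
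\[
H^n=\bigoplus_{x,y\in B^n}\F(x\overline y).
\]
Let $\eta_x\in\F(x\overline x)$ be the vector with $v_+$ on all $n$ circles.

Suppose a diagram is placed in the $i$th hole of $D$, and both are closed there using $x_i$. Then $x_i$ faces its mirror image. The \emph{contraction} is the sequence of $m_i$ saddles which cancels them and glues the two diagrams; the order and framings of the saddles are fixed once and for all. It is supported over a disk, namely a collar of the hole cut open at the basepoint.

A \emph{degree}, that is, a multimorphism of $\G$, consists of a diagram without loops, closing matchings $(\vec x;y)$, and an element $p\in\Z^2$. A homogeneous $u\in\F(D(\vec x;y))$ has degree $(\widehat D,(\vec x;y),|u|)$. A \emph{tree of degrees} is a finite rooted tree with a degree at each vertex, where the children of a vertex sit in distinct holes and the closing matchings agree along each edge. We draw its closed diagrams nested in the plane, so that there is one contraction for each edge and these have disjoint supports. To \emph{compose} the tree, glue the diagrams, delete loops, and add up the $p$'s and the degrees of the contractions. By \eqref{eq:degree}, the order of the contractions does not matter, so composition of degrees is associative.

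A degree without holes is \emph{closed}. We write it as $g=(s,x,p)$, and call $s\in B^n$ its \emph{shape} and $x\in B^n$ its \emph{closure}. Its quantum degree is $q(g)=p_1+p_2$. The set of these closed degrees is $\G_n$.

\subsection{The associator}
\label{ss:associator}

Let $T$ be a tree of degrees. Introduce a letter $u_v$ for each vertex and a letter $W_e$ for each edge. A \emph{word} for $T$ is an ordering of all these letters in which each $W_e$ is to the left of the letters of both ends of $e$.

We read a word from right to left. The letter $u_v$ introduces the closed diagram of $v$, and has degree $|u_v|=p_v$. The letter $W_e$ performs a contraction, and $|W_e|$ is its degree at that moment. If the $u_v$ are actual elements of the given degrees, then letting $u_v$ act by $u_v\otimes(-)$ and $W_e$ by $\F(W_e)$ evaluates a word $w$ to a vector $\ev(w)$.

Suppose that exchanging two adjacent letters, $\cdots ab\cdots\rightsquigarrow\cdots ba\cdots$, turns one word into another. The \emph{cost} of the exchange is the unit $\varepsilon$ of Theorem \ref{thm:putyra} if both letters are contractions, and $\lambda(|a|,|b|)$ otherwise.

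\begin{lemma}
\label{lem:words}
Any two words $w,w'$ for $T$ are connected by exchanges, and the product $\alpha(w,w')$ of the costs does not depend on the route. We have $\ev(w)=\alpha(w,w')\,\ev(w')$ whenever these are defined. If $w_0,w_0'$ are words for a subtree $S$, then for words containing them as blocks:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha(a\,w_0\,b,\ a\,w_0'\,b)=\alpha(w_0,w_0')$;
\item $\alpha(a\,w_0\,b,\ a'\,w_0\,b')=\alpha(a\,u\,b,\ a'\,u\,b')$, where the right side is computed in the tree $T/S$ obtained by collapsing $S$ to one vertex $u$ of the composite degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix reference orders on the edges and on the vertices. In any word we can move all contractions to the left and then sort both halves, which proves connectedness. Let $\kappa(w)$ be the product of the following units:
\begin{itemize}
\item $\varepsilon$, comparing the order of the contractions in $w$ with the reference order;
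\item $\lambda(|u|,|W|)$, for each vertex letter $u$ to the left of a contraction $W$;
\item $\lambda(|u|,|u'|)$, for each pair of vertex letters with $u$ to the left of $u'$ and out of order.
\end{itemize}
An exchange $w\rightsquigarrow w'$ costs $\kappa(w)/\kappa(w')$. If a vertex letter is involved, this is immediate from $\lambda(a,b)\lambda(b,a)=1$. For two contractions it follows from Theorem \ref{thm:putyra}, because by \eqref{eq:degree} the sum of their degrees does not depend on their order. Hence $\alpha(w,w')=\kappa(w)/\kappa(w')$. The formula for $\ev$ holds for a single exchange, by the Koszul rule and Theorem \ref{thm:putyra}.

For (a), the letters of $b$ do not touch the diagrams of $S$, so exchanges inside $w_0$ cost what they do in $S$. For (b), it suffices to consider one exchange in $T/S$. If it does not involve $u$, then it has the same cost in $T$, since the diagrams present differ only by loops that it does not touch. If it exchanges $u$ with a letter $c$, then $c$ touches no circle of $S$, since all contractions incident to $u$ are performed later. So $c$ passes each letter of $w_0$ at a cost given by $\lambda$. By bilinearity, the total is the cost of passing $u$.
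\end{proof}

From now on, $W$ abbreviates a string of contractions performed in the order of the holes. The product of elements is $\mu(u_1,\ldots,u_k;u)=\ev(W u_1\cdots u_k\,u)$, and we write $ab$ for $\mu(a;b)$. The two bracketings of a three-level product are the evaluations of
\[
w_1=W\,(W\vec u_1\,u_1)\cdots(W\vec u_k\,u_k)\,u\qquad\text{and}\qquad w_2=W\,\vec u_1\cdots\vec u_k\,(Wu_1\cdots u_k\,u).
\]
The \emph{associator} is the unit $\alpha(w_1,w_2)$ which compares them. It depends only on the degrees of the three levels, and we write it as $\alpha(\cdot,\cdot,\cdot)$, with the innermost level first. An element appearing as an argument of $\alpha$ stands for its degree.

\begin{remark}
To pass from $w_1$ to $w_2$, first shuffle $w_1$ to the form $WW\vec u_1\cdots\vec u_k\,u_1\cdots u_k\,u$. Then interchange the two strings of contractions, and move the inner one past the $\vec u_i$. The last two steps cost the factors called $\alpha_1$ and $\alpha_2$ in \cite[\S4.2]{Spy}. The first step is vacuous for $k=1$, and in general it costs a Koszul factor. That factor is not displayed in \cite{Spy}, where the two orders of the tensor factors are identified. We write it out, so that $\alpha$ does compare the two bracketings, as is required there.
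\end{remark}

\subsection{Modules and stacking}
\label{ss:modules}

A \emph{$\G$-graded $H^n$-module} is a $\K$-module $M=\bigoplus_{g\in\G_n}M_g$ with a right action of $H^n$ which composes degrees, is zero on non-composable degrees, and satisfies
\[
(ma)b=\alpha(m,a,b)\,m(ab).
\]
Modules are unital: $\eta_x$ acts invertibly on each $M_g$ with closure $x$. (It then acts by a scalar; see Proposition \ref{prop:dictionary}.) Morphisms preserve degrees and the action.

For a flat tangle $t$, the product $\mu$ makes $\F(t)$ a module. Given a cobordism $U:t\to s$ and $v\in\Z^2$, the \emph{shift} $\varphi_{(U,v)}\F(t)$ has the same elements, regraded by
\[
(\widehat t,y,p)\longmapsto\big(\widehat s,y,\ p+v+|U\cup\overline y|\big),
\]
where $U\cup\overline y$ is $U$ closed off by the cylinder on $\overline y$. Its action is that of $\F(t)$, multiplied by units which depend only on degrees. Particular units are chosen in \cite[\S5]{Spy}. We allow any choice which gives a module; by Proposition \ref{prop:entries} this produces no new isomorphism classes.

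Let $\Chom(n)=\Chom(n)^\G_\K$ be the category of bounded above complexes whose entries are direct sums of shifts of modules $\F(t)$. Differentials raise homological degree. Differentials, chain maps, and homotopies all preserve the $\G$-degree.

Given $D$ of type $(m_1,\ldots,m_k;n)$ and $H^{m_i}$-modules $M_i$, the glued module $(M_1,\ldots,M_k)\otimes_H\F(D)$ is generated by multilinear symbols $\vec m\otimes u$ of composable degrees. Its relations and action are
\begin{equation}
\label{eq:gluing}
(m_1a_1,\ldots,m_ka_k)\otimes u=\alpha(\vec m,\vec a,u)\ \vec m\otimes\mu(\vec a;u),\qquad
(\vec m\otimes u)\,b=\alpha(\vec m,u,b)\ \vec m\otimes ub.
\end{equation}
Complexes are glued with the usual sign rule.

View each disk as a rectangle with half of its endpoints on the top and half on the bottom. Then $B^n$ is the diagram basis of $TL_n$. Let $1_n\in B^n$ be the identity, and put $\I_n=\F(1_n)$. \emph{Stacking} $A\otimes B$ is gluing into the diagram $D^\otimes$ of vertical strands with the first hole above the second. \emph{Juxtaposition} $A\sqcup B$ is gluing into the diagram of vertical strands with the holes side by side.

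\section{$\G$-graded modules as functors}
\label{s:functors}

This section translates the preceding definitions into ordinary linear algebra. In \S\ref{ss:strict} we absorb the associator into composition. In \S\ref{ss:representables} we identify the entries of $\Chom(n)$ and compute the effect of gluing.

\subsection{An associative composition}
\label{ss:strict}

For a diagram $D$ and closed degrees $g_1,\ldots,g_k,g$, let
\[
N_D(g_1,\ldots,g_k;g)\subset\F(D)
\]
be spanned by the homogeneous elements whose degree composes with $(g_1,\ldots,g_k)$ to give $g$. We picture an element $u$ of this space as the word $W\xi_1\cdots\xi_k\,u$, where $\xi_i$ is a formal letter of degree $g_i$.

Consider a tree $T^\circ$ of such elements, where the output degree of each child equals the corresponding input degree of its parent. Let $T$ be obtained by attaching a formal leaf at every unused input. For a word $w$ for $T$, put
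\[
\val(w)=\alpha\big(w,\ W\vec\xi\,w^\circ\big)\,\ev(w^\circ),
\]
where $\vec\xi$ lists the formal letters in order and $w^\circ$ is any word for $T^\circ$. By Lemma \ref{lem:words}(a), the choice of $w^\circ$ does not matter, and $\val(w)=\alpha(w,w')\,\val(w')$.

The \emph{nested word} of $T^\circ$ is formed by substituting the word of each child for the corresponding formal letter of its parent. The \emph{composite} of $T^\circ$ is $\val$ of the nested word. It lies in the space $N$ of the glued diagram, and it differs from the product under $\mu$ by a unit depending only on degrees. For example, if $\vec g$ lists the input degrees of $u_1,\ldots,u_k$, then
\begin{equation}
\label{eq:composite}
u\circ(u_1,\ldots,u_k)=\alpha(\vec g,\vec u,u)\ \mu(u_1,\ldots,u_k;u).
\end{equation}

\begin{proposition}
\label{prop:strict}
The composite of a tree of elements is unchanged when a subtree is replaced by its own composite. In particular, composition is associative.
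\end{proposition}

\begin{proof}
Let $S$ be the subtree, $w_S$ its nested word, and $\xi_1,\ldots,\xi_r$ the formal letters of $w_S$. Choose a word $w_0$ for $S$. The composite of $S$ is $c\cdot\ev(w_0)$, where $c=\alpha(w_S,\,W\xi_1\cdots\xi_r\,w_0)$.

The nested word $w$ of the whole tree contains a block obtained from $w_S$ by replacing each $\xi_j$ with a word $w_j$ of the same composite degree. By Lemma \ref{lem:words}(a) and (b), changing this block to $Ww_1\cdots w_r\,w_0$ costs $c$. So $\val(w)=c\cdot\val(w')$, where $w'$ is the nested word of the collapsed tree with $w_0$ written in place of the new vertex. Compute $\val(w')$ using a word $w^\circ$ that contains $w_0$ as a block. By Lemma \ref{lem:words}(b), the result is the composite of the collapsed tree with the element $\ev(w_0)$ at the new vertex.
\end{proof}

We need only one computation with the TQFT.

\begin{lemma}
\label{lem:merge}
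Suppose that, on one side of a contraction, the arcs being contracted lie on distinct circles, all labeled $v_+$. Then the contraction absorbs these circles. It sends a standard basis vector to a unit times the standard basis vector with the remaining labels.
\end{lemma}

\begin{proof}
Each saddle merges one of these circles, untouched until then, into another circle. Merging with $v_+$ sends $v_\pm$ to a unit times $v_\pm$.
\end{proof}

\begin{definition}
Let $\A_n$ have object set $\G_n$, morphism spaces $\A_n(g,g')=N_{\mathrm{Id}_n}(g;g')\subset H^n$, and composition $b\circ a=\alpha(g,a,b)\,ab$ for $a\in\A_n(g,g')$.
\end{definition}

\begin{proposition}
\label{prop:dictionary}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\A_n$ is a $\K$-linear category, and $N_D$ is a functor, contravariant in each input and covariant in the output.
\item $\A_n(g,g)=\K\cdot\mathrm{id}$, and if $g'\ne g$ then $\A_n(g,g')=0$ unless $q(g')<q(g)$. The sum $\bigoplus_{g'}\A_n(g,g')$ is finitely generated, and each summand is free.
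\item $\G$-graded $H^n$-modules are the same as linear functors from $\A_n$ to $\K$-modules, via $M(g)=M_g$. Gluing into $D$ is the ordinary tensor product of functors with $N_D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ have closure $x$. Each standard basis vector $a$ of each $\F(x\overline y)$ lies in $\A_n(g,g')$ for exactly one $g'$. A contraction consists of $n$ saddles, so
\begin{equation}
\label{eq:qdrop}
q(g')-q(g)=\#\{v_+\text{ in }a\}-\#\{v_-\text{ in }a\}-n.
\end{equation}
The diagram $x\overline y$ has at most $n$ circles, with equality only for $y=x$. So \eqref{eq:qdrop} is negative unless $a=\eta_x$. In that case the contraction consists of $n$ merges, and $g'=g$.

By Lemma \ref{lem:merge}, composing with $\eta_x\in\A_n(g,g)$ is bijective at any input or output of any $N_D$. In particular, $\eta_x\circ\eta_x=c\,\eta_x$ for a unit $c$. By Proposition \ref{prop:strict}, $c^{-1}\eta_x$ acts on each of these spaces as a bijective idempotent, hence as the identity. Together with Proposition \ref{prop:strict}, this proves (a) and (b).

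For (c), let $a$ act by $m\mapsto ma$. The module axiom says precisely that $b\circ a$ acts as $a$ followed by $b$, and unitality says that the idempotent $c^{-1}\eta_x$ acts as the identity. By \eqref{eq:composite}, the formulas \eqref{eq:gluing} read
\[
(m_1a_1,\ldots,m_ka_k)\otimes u=\vec m\otimes(u\circ\vec a),\qquad(\vec m\otimes u)\,b=\vec m\otimes(b\circ u).
\]
These define the tensor product of functors.
\end{proof}

\subsection{Representable modules and gluing}
\label{ss:representables}

Put $Q_g=\A_n(g,-)$. By the Yoneda lemma, $\Hom(Q_g,M)=M(g)$, so $Q_g$ is projective. Likewise, tensoring a functor with a representable functor evaluates it at the representing object. In particular,
\[
(Q_{g_1},\ldots,Q_{g_k})\otimes_H\F(D)\cong N_D(g_1,\ldots,g_k;-).
\]

Choose one boundary circle of $D$, call it \emph{free}, and close $D$ along all the others. What remains consists of some loops and a crossingless matching $z$ of the points on the free circle. Now close the free circle using $z$ as well. Each arc of $z$ then lies on its own circle. Call a standard basis vector for this closed diagram \emph{basic} if all these circles are labeled $v_+$. There is one basic vector for each labeling of the loops.

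\begin{lemma}
\label{lem:sweet}
As a functor of any one variable, $N_D$ is a finite sum of representable functors. Precisely,
\[
N_D(g_1,\ldots,g_k;-)\cong\bigoplus_{(u,h)}\A_n(h,-),\qquad
N_D(g_1,\ldots,-,\ldots,g_k;g)\cong\bigoplus_{(u,h)}\A_{m_i}(-,h).
\]
In each case the free circle is that of the variable. The sum is over the pairs $(u,h)$ such that $h$ has closure $z$ and $u$ is a basic vector in the value of the left side at $h$.
\end{lemma}

\begin{proof}
The sums are finite because $h$ is determined by $u$ and the shape of $h$. Composition with $u$ defines a natural transformation from the summand $(u,h)$ to the left side.

Let $a$ be a standard basis vector of a morphism space in that summand. By Lemma \ref{lem:merge}, its composite with $u$ is a unit times the standard basis vector which has the labels of $a$ on the circles meeting the free boundary, and the labels of $u$ on the loops. Every standard basis vector of the left side, at any object, arises in this way from exactly one pair $(a,u)$. This pair determines $h$. So the transformation is a bijection of bases up to units.
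\end{proof}

\begin{proposition}
\label{prop:entries}
A shift of $\F(t)$ is a finite sum of modules $Q_h$, whose degrees $h$ are those of the basic vectors and have closure $\widehat t$. Conversely, $Q_{(s,x,p)}$ is a shift of $\F(x)$. In particular, $\I_n\cong Q_o$ for $o=(1_n,1_n,(n,0))$.
\end{proposition}

\begin{proof}
We have $\F(t)=N_t(\,;-)$, so the first claim for $\F(t)$ itself is Lemma \ref{lem:sweet}. The proof of that lemma ignores units, so it applies equally to a shift.

Conversely, $Q_{(s,x,p)}$ has the same elements as $\F(x)$, and the same action up to the units $\alpha$. It places $a\in\F(x\overline y)$ in degree $(s,y,p+|a|+|W_y|)$, where $W_y$ is the contraction from $s\overline x\sqcup x\overline y$ to $s\overline y$. Choose any cobordism $U:x\to s$. By \eqref{eq:degree}, the difference $|W_y|-|U\cup\overline y|$ does not depend on $y$. So this grading is that of $\varphi_{(U,v)}\F(x)$ for some $v$.
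\end{proof}

Thus $\Chom(n)$ consists of the bounded above complexes of sums of representable functors. By Lemma \ref{lem:sweet}, gluing such complexes gives another one. Applying the Yoneda lemma in both variables of $N_{D^\otimes}$, we also obtain an isomorphism of complexes of $\K$-modules
\begin{equation}
\label{eq:closure}
(A\otimes Q_{g'})(g)\ \cong\ \bigoplus_{(u,h)}A(h),
\end{equation}
where $(u,h)$ indexes the decomposition of $N_{D^\otimes}(-,g';g)$ in Lemma \ref{lem:sweet}. The same holds with the two holes interchanged.

\section{Unified and odd projectors}
\label{s:projectors}

In \S\ref{ss:properties} we restate the turnback axiom as an exactness condition and deduce uniqueness. We work out the case of two strands in \S\ref{ss:two}, prove existence in \S\ref{ss:existence}, and finish the proof of Theorem A in \S\ref{ss:conclusion}.

\subsection{Definition and properties of unified projectors}
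\label{ss:properties}

Call $x\in B^n$ a \emph{turnback} if $x\ne1_n$. A turnback has an arc joining two top points and an arc joining two bottom points. Call a closed degree \emph{low} if its closure is a turnback, and call a module \emph{low} if it is a direct sum of modules $Q_g$ with $g$ low. By Proposition \ref{prop:entries}, the low modules are exactly the sums of shifts of flat tangles with fewer than $n$ through-strands.

A complex in $\Chom(n)$ has \emph{through-degree less than $n$} if it is homotopy equivalent to one with low entries. (In \cite{Spy}, a complex with low entries is described as a colimit of those entries.) A complex $P$ \emph{kills turnbacks} if $P\otimes B\simeq0\simeq B\otimes P$ for every $B$ of through-degree less than $n$.

\begin{definition}[{\cite[\S8.3]{Spy}}]
\label{def:projector}
A \emph{projector} is a complex $P\in\Chom(n)$ with a chain map $\iota:\I_n\to P$ such that
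\begin{enumerate}
\item[(CK1)] $\Cone(\iota)$ has through-degree less than $n$, and
\item[(CK2)] $P$ kills turnbacks.
\end{enumerate}
It is called \emph{unified} when $\K=R$.
\end{definition}

\begin{proposition}
\label{prop:criterion}
A complex $P\in\Chom(n)$ kills turnbacks if and only if the complex of $\K$-modules $P(h)$ is exact for every low $h$.
\end{proposition}

\begin{proof}
Suppose $P(h)$ is exact for all low $h$. We first claim that
\begin{equation}
\label{eq:exact}
(P\otimes Q_{g'})(g)\ \text{ is exact if $g'$ or $g$ is low.}
\end{equation}
Let $t$ and $y$ be the closures of $g'$ and $g$. Let $z$ be the matching at the upper hole of $D^\otimes$ when the lower hole is filled with $t$ and the outside is closed with $y$. If $t$ is a turnback, then an arc joining two of its top points makes $z$ join two bottom points. If $y$ is a turnback, then an arc joining two of its top points makes $z$ join two top points. In either case every $h$ in \eqref{eq:closure} is low, which proves the claim.

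Now let $B$ have low entries. For every $g$, the complex $(P\otimes B)(g)$ is the total complex of a double complex which is bounded above in both directions. Its rows are exact by \eqref{eq:exact}, so it is exact. Thus $P\otimes B$ is an exact, bounded above complex of projectives, and is therefore contractible. The argument for $B\otimes P$ is the same, turned upside down. Stacking preserves homotopy equivalences, so $P$ kills turnbacks.

Conversely, suppose $P$ kills turnbacks, and let $h$ be low, with closure $z$. Let $t$ be the reflection of $z$ in a horizontal line, and choose $g'$ with closure $t$. Filling the lower hole of $D^\otimes$ with $t$ and closing the outside with $1_n$ leaves exactly $z$ at the upper hole. The resulting basic vector lies in $N_{D^\otimes}(h,g';g)$ for some $g$. By \eqref{eq:closure}, $P(h)$ is a direct summand of $(P\otimes Q_{g'})(g)$, which is exact because $g'$ is low.
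\end{proof}

\begin{proposition}[Properties of projectors]
\label{prop:properties}
Let $(P,\iota)$ be a projector in $\Chom(n)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(P',\iota')$ is another, then up to homotopy there is exactly one chain map $f:P\to P'$ with $f\iota\simeq\iota'$. It is a homotopy equivalence.
\item If $P_\ell$ is a projector on $\ell\le n$ strands and $E=P_\ell\sqcup\I_{n-\ell}$, then $P\otimes E\simeq P\simeq E\otimes P$. Likewise, $P\otimes P\simeq P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Proposition \ref{prop:criterion}, $\Hom(Q_h,P')=P'(h)$ is exact for low $h$. So $\Hom(L,P')$ is exact for every low module $L$.

It follows that any chain map $\phi$ from a bounded above complex $L$ of low modules to a homological shift of $P'$ is null-homotopic. Indeed, construct the components $s^j$ of a homotopy by descending induction, starting with $s^j=0$ for large $j$. The map $\phi^j-s^{j+1}d$ is a cycle in $\Hom(L^j,P')$, so it equals $ds^j$ for some $s^j$.

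By (CK1), this applies to $\Cone(\iota)$. Hence precomposition with $\iota$ is a bijection from homotopy classes of maps $P\to P'$ to homotopy classes of maps $\I_n\to P'$. This gives $f$ and its uniqueness. Exchanging the roles of $P$ and $P'$ gives a map $f'$ in the other direction, and uniqueness forces $f'f$ and $ff'$ to be homotopic to the identities.

(b) Lemma \ref{lem:sweet} gives $\I_\ell\sqcup\I_{n-\ell}\cong\I_n\cong\I_n\otimes\I_n$; in each case there is one basic vector and all the saddles are merges. The lemma also shows that stacking or juxtaposing a low module with an identity gives a low module. So the map $\I_n\to E$ has a cone of through-degree less than $n$, and (CK2) gives $P\otimes\I_n\simeq P\otimes E$. Similarly, $P\otimes\I_n\simeq P\otimes P$.

Next, $P\otimes\I_n$ with the map $\iota\otimes\mathrm{id}$ satisfies (CK1). It satisfies (CK2) by \eqref{eq:exact} and Proposition \ref{prop:criterion}. So $P\otimes\I_n\simeq P$ by (a). The other side is symmetric.
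\end{proof}

\subsection{The 2-stranded projector}
\label{ss:two}

As an illustration, we recover the complex of \cite[\S8.4]{Spy} and see that its two specializations differ. Let $e=e_1$ be the only turnback in $B^2$. Put
\[
\sigma=v_+\in\F(1_2\overline e),\qquad a=v_-\otimes v_+,\quad b=v_+\otimes v_-\in\F(e\overline e).
\]
Define $g_1$ by $\sigma\in\A_2(o,g_1)$, and obtain $g_{j+1}$ from $g_j$ by adding $(-1,-1)$. Then $a,b\in\A_2(g_j,g_{j+1})$.

The product in $\F(e\overline e)$ consists of two merges, so $a^2=b^2=0$, and $ab$ is a unit times $v_-\otimes v_-$. Bringing together the factors to be merged exchanges two copies of $v_+$ in $ab$, and two copies of $v_-$ in $ba$. All other factors agree, so $ab=XY\,ba$. Both $\sigma a$ and $\sigma b$ are units times $v_-$, and we rescale $b$ so that they are equal. Since $a$ and $b$ have the same degree, the units $\alpha$ do not affect these relations. We obtain a complex
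\[
P_2=\Big(\cdots\xrightarrow{\,a+XYb\,}Q_{g_4}\xrightarrow{\,a-b\,}Q_{g_3}\xrightarrow{\,a+XYb\,}Q_{g_2}\xrightarrow{\,a-b\,}Q_{g_1}\xrightarrow{\ \sigma\ }Q_o\Big),
\]
with $Q_o$ in degree $0$. Each arrow is precomposition, which in each degree is a unit times left multiplication.

In low degrees, $Q_{g_j}$ has basis $\eta_e,a,b,ab$, and $Q_o$ has basis $\sigma,\sigma a$. Multiplication by $\sigma$ is onto, with kernel $\langle a-b,\,ab\rangle$. Multiplication by $a-b$ has this image, and has kernel $\langle a+XYb,\,ab\rangle$. For $a+XYb$, the image and the kernel are interchanged. So $P_2$ is a projector by Proposition \ref{prop:criterion}.

The \emph{closure} of $P_2$ is the sum of the complexes $P_2(g)$ over all $g$ with closure $1_2$. Each $Q_{g_j}$ contributes $\F(e\overline{1_2})=V$ to it. On $V$, multiplication by $\sigma$ is a merge with $v_+$ followed by a split, so it is injective. Since $d^2=0$, multiplication by $a-b$ must vanish on $V$. Multiplication by $a$ sends $v_+$ to a unit times $v_-$, and $v_-$ to zero. So $a+XYb$ has image $(1+XY)\K v_-$, and the homology of the closure in degree $-2$ is
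\begin{equation}
\label{eq:two}
\K\oplus\K/(1+XY).
\end{equation}
This is $\Z\oplus\Z/2$ in the even case and $\Z\oplus\Z$ in the odd case.

\subsection{Existence of unified projectors}
\label{ss:existence}

\begin{theorem}
\label{thm:existence}
For every $n$ there is a projector $P$ in nonpositive degrees such that $P^0=\I_n$ and, for $j\geq1$, the entry $P^{-j}$ is a finite sum of modules $Q_g$ with $g$ low and $q(g)\le n-j$.
\end{theorem}

\begin{proof}
Put $P^0=K_0=Q_o$. We construct $P^{-j}$ and its differential inductively, and let $K_j\subset P^{-j}$ be the kernel of the differential. We maintain the following condition:
\begin{quote}
for low $g$, the module $K_j(g)$ is free of finite rank, is zero for all but finitely many $g$, and is zero unless $q(g)\le n-j-1$.
\end{quote}
For $j=0$ this is Proposition \ref{prop:dictionary}(b), since $q(o)=n$ and $o$ is not low. Given $K_j$, define
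\[
P^{-j-1}=\bigoplus_{g\ \mathrm{low}}K_j(g)\otimes_\K Q_g\ \longrightarrow\ K_j\subset P^{-j},\qquad m\otimes a\longmapsto ma.
\]
By Proposition \ref{prop:dictionary}(b), the value of this module at a low degree $h$ is
\[
P^{-j-1}(h)=K_j(h)\ \oplus\bigoplus_{\substack{g\ \mathrm{low}\\ q(g)>q(h)}}K_j(g)\otimes_\K\A_n(g,h).
\]
The differential is the identity on the first summand. So it maps onto $K_j(h)$, and $K_{j+1}(h)$ is isomorphic to the second summand. That summand is free of finite rank, is zero for all but finitely many $h$, and is zero unless $q(h)\le n-j-2$. This completes the induction.

By construction, $P(h)$ is exact for every low $h$. So $P$ satisfies (CK2), by Proposition \ref{prop:criterion}. Let $\iota$ be the inclusion of $P^0$. Its cone is homotopy equivalent to the quotient complex $P/P^0$, which has low entries. This is (CK1).
\end{proof}

\subsection{The Grothendieck class and the specializations}
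\label{ss:conclusion}

If $g$ has closure $x$, then $Q_g$ is $\F(x)$ with its quantum degree raised by $q(g)-n$. So its class in $TL_n$ is $q^{\,q(g)-n}x$. The class $[A]$ of a complex is the alternating sum of the classes of its entries. It is defined over $\Z((q^{-1}))$ provided that, for each $r$, only finitely many summands $Q_g$ of $A$ have $q(g)\ge r$. This holds for the complex of Theorem \ref{thm:existence}.

\begin{proposition}
\label{prop:class}
The class $[A]$ is a homotopy invariant, and the projector of Theorem \ref{thm:existence} has $[P]=p_n$.
\end{proposition}

\begin{proof}
Define a bilinear form on $TL_n$ by $\langle x,y\rangle=(q+q^{-1})^{\#x\overline y}$ for $x,y\in B^n$. By \eqref{eq:qdrop}, $\langle[A],y\rangle$ is the graded Euler characteristic of the sum of the complexes $A(g)$ over all $g$ with closure $y$.

The matrix $\big(q^{-n}\langle x,y\rangle\big)$ has entries in $\Z[q^{-1}]$ and is congruent to the identity modulo $q^{-1}$. So the form is nondegenerate over $\Z((q^{-1}))$, both on $TL_n$ and on the span of the turnbacks. Nondegeneracy on $TL_n$ gives homotopy invariance.

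For a turnback $y$, exactness in low degrees gives $\langle[P],y\rangle=0$. Also $\langle p_n,y\rangle=0$, since this is the closure of the product of $p_n$ with the reflection of $y$, and that reflection is a nonempty product of generators $e_i$. Thus $[P]-p_n$ lies in the span of the turnbacks and is orthogonal to that span. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $P_n$ be the complex of Theorem \ref{thm:existence} for $\K=R$. It has the stated form, it is unique by Proposition \ref{prop:properties}(a), and (1) is Proposition \ref{prop:class}.

Extension of scalars from $R$ to any $\K$ takes $Q_g$ to $Q_g$. For low $h$, the complex $P_n(h)$ is an exact, bounded above complex of free $R$-modules. So it is contractible, and it remains exact over $\K$. By Proposition \ref{prop:criterion}, $P_n\otimes_R\K$ is a projector, and its class is still $p_n$. Taking the odd specialization proves (3).

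In the even specialization, $\lambda$, $\varepsilon$, and $\alpha$ are all equal to $1$, and $\F$ is Khovanov's TQFT. The functor $\pi_e$ also forgets the $\G$-degree down to the quantum degree. It takes $Q_g$ to a shift of Khovanov's projective module for the closure of $g$, and \eqref{eq:gluing} to the usual gluing. So $\pi_e(P_n)$ is a complex in nonpositive degrees with degree-preserving differential. It has $1_n$ as its entry in degree $0$ and has $1_n$ nowhere else, and it becomes contractible when stacked on either side with any $e_i$. These are the axioms of Cooper and Krushkal, with the homological direction of \cite{Spy}. They determine $P_n^{\mathrm{CK}}$ up to homotopy equivalence \cite[\S3]{CK}, which proves (2).

Modulo $2$, both specializations are the extension of scalars along the map $R\to\Z/2$ with $X,Y,Z\mapsto1$. This proves (4). Finally, by uniqueness we may compute the closure of $P_2$ using \S\ref{ss:two}, and the last assertion follows from \eqref{eq:two}.
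\end{proof}

\begin{thebibliography}{Roz10b}

\bibitem[CM84]{CM}
M.~Cohen and S.~Montgomery, \emph{Group-graded rings, smash products, and group actions}, Trans. Amer. Math. Soc. \textbf{282} (1984), 237--258.

\bibitem[CK12]{CK}
B.~Cooper and V.~Krushkal, \emph{Categorification of the Jones-Wenzl projectors}, Quantum Topol. \textbf{3} (2012), 139--180.

\bibitem[FSS12]{FSS}
I.~Frenkel, C.~Stroppel, and J.~Sussan, \emph{Categorifying fractional Euler characteristics, Jones-Wenzl projectors and $3j$-symbols}, Quantum Topol. \textbf{3} (2012), 181--253.

\bibitem[Hog20]{Hog}
M.~Hogancamp, \emph{Constructing categorical idempotents}, arXiv:2002.08905.

\bibitem[Kho02]{Kho}
M.~Khovanov, \emph{A functor-valued invariant of tangles}, Algebr. Geom. Topol. \textbf{2} (2002), 665--741.

\bibitem[NP20]{NP}
G.~Naisse and K.~Putyra, \emph{Odd Khovanov homology for tangles}, arXiv:2003.14290.

\bibitem[NV16]{NV}
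G.~Naisse and P.~Vaz, \emph{Odd Khovanov's arc algebra}, arXiv:1604.05246.

\bibitem[ORS13]{ORS}
P.~Ozsv\'ath, J.~Rasmussen, and Z.~Szab\'o, \emph{Odd Khovanov homology}, Algebr. Geom. Topol. \textbf{13} (2013), 1465--1488.

\bibitem[Put14]{Put}
K.~Putyra, \emph{A 2-category of chronological cobordisms and odd Khovanov homology}, Banach Center Publ. \textbf{103} (2014), 291--355.

\bibitem[Roz10a]{RozTwist}
L.~Rozansky, \emph{An infinite torus braid yields a categorified Jones-Wenzl projector}, arXiv:1005.3266.

\bibitem[Roz10b]{RozStable}
L.~Rozansky, \emph{A categorification of the stable $SU(2)$ Witten-Reshetikhin-Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.

\bibitem[Sch22]{Sch}
D.~Sch\"utz, \emph{A scanning algorithm for odd Khovanov homology}, Algebr. Geom. Topol. \textbf{22} (2022), 1287--1324.

\bibitem[Spy24]{Spy}
D.~Spyropoulos, \emph{Jones-Wenzl projectors and odd Khovanov homology}, arXiv:2410.09269.

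\bibitem[Spy25]{SpyHH}
D.~Spyropoulos, \emph{Hochschild (co)homology for odd Khovanov arc algebras}, arXiv:2509.25463.

\bibitem[SW25]{SW}
M.~Stoffregen and M.~Willis, \emph{Jones-Wenzl projectors and the Khovanov homotopy of the infinite twist}, Quantum Topol. (2025), doi:10.4171/QT/246.

\end{thebibliography}

\end{document}
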